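\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\vth}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\oh}{{\bar h}}
\newcommand{\uh}{{\underline h}}
\newcommand{\nto}{n\to\infty}
\newcommand{\halmos}{\quad\hfill$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\LARGE Discontinuous periodic signals in a diffusion:\\[2mm]
a short proof of the limit theorems and of the minimax bound}

\vskip0.8cm
{\small
{\bf Abstract: } A periodic signal in the drift of a diffusion is switched on at an unknown
phase $\vth$. H\"opfner and Kutoyants proved that local models at $\vth$, with scale
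$\frac1n$, converge to the change point experiment of Ibragimov and Khasminskii, that maximum
likelihood and Bayes estimators converge with all moments, and that the Bayes estimator is
locally asymptotically minimax. We give a short self-contained proof of these theorems under
the original assumptions. As a function of the local parameter, the stochastic integral in
the log-likelihood is at every stage $n$ a fixed multiple of a sum of four two-sided Brownian
motions. Tightness and all tail estimates follow from this identity. Ergodicity serves only to
identify the limit, and the law of large numbers for the grid chain is enough for that.

{\bf Key words: } periodic diffusions, change points, convergence of experiments, Bayes
estimators, maximum likelihood estimators, local asymptotic minimax bound.

{\bf MSC: \quad 62 F 12 , 60 J 60}
}

\vskip0.8cm
This note deals with the model of H\"opfner and Kutoyants [HK 10]. One observes, up to time
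$nT$, the solution of
\begin{equation}\label{sde}
d\xi_t=[S(\vth,t)+b(\xi_t)]\,dt+\si(\xi_t)\,dW_t\;,\qquad
S(\vth,t)=\la(t)+\la^*(t)\,1_{(\vth,\vth+a)}(i_T(t))\;,
\end{equation}
where $i_T(t)$ is $t$ modulo $T$. The coefficients $b$ and $\si$ are Lipschitz, the functions
$\la\ge0$ and $\la^*>0$ are continuous with period $T$, and $0<a<T$. Only
$\vth\in\Theta:=(0,T-a)$ is unknown, and the law of $\xi_0$ does not depend on it. The main
results of [HK 10] are the convergence of local models to an experiment with likelihood ratios
of type $e^{W(u)-|u|/2}$ (theorem 1.1 there) and a local asymptotic minimax theorem for
quadratic loss (theorem 1.8 there). We prove both, together with the theorems 1.4, 1.5 and 1.7
which lie between them.

For a signal in white noise the theory is due to Ibragimov and Khasminskii [IH 81, sections
VII.2--3]. Two difficulties appear when $\si$ is not constant. First, the angle brackets in the
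log-likelihood are integrals of $\si^{-2}(\xi_s)$ over $n$ windows of length $O(\frac1n)$, one
in each period. Their limit is found in [HK 10] by proving Harris recurrence of a chain of path
segments, and by bounding the oscillation of $\xi$ in all windows through an exponential
inequality of Brandt. Second, the log-likelihood is no longer a Gaussian process in the
parameter. It is controlled in [HK 10] through Hellinger distances and the chaining estimates
of [IH 81]. Le Cam's third lemma and the asymptotic minimax theorem for convergent experiments
then lead to the risk bound. Later work on the related problem of an unknown period uses the
same tools: [HK 10b] relies on the segment chain and on Brandt's inequality, and [HK 11]
assumes a law of large numbers uniform in the parameter and applies the general theorems of
[IH 81, section I.10].

None of these tools is needed here. The integral over one window, multiplied by $n$, is a
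bounded functional of the path in one period, and it converges pointwise because paths are
continuous. Dominated convergence therefore settles the first difficulty. For the second, we
write the stochastic integral in the log-likelihood as a multiple of a sum of four two-sided
Brownian motions in the local parameter. This gives tightness at once. It also gives, for the
local likelihood ratio $Z$, a pathwise bound
$$
e^{-R-c'|u|}\;\le\;Z(u)\;\le\;e^{R-c|u|}
$$
on the whole local parameter set, where $R$ has an exponential moment uniformly in $n$ and
$\vth$. Every tail estimate for likelihoods, posterior laws and estimators is read off from
this bound.

Several ingredients have a history. Representing a martingale with bounded integrand as a mean
of two Brownian motions is the device behind Hajek's comparison of diffusions [H 85]. The
second step of lemma 2.1 is the argument of Maker's ergodic theorem for sequences of functions
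[M 40]. The third step of proposition 4.1 is the usual proof of the central limit theorem for
stochastic integrals. Bounding a maximal risk from below by the Bayes risk of a localized prior
is classical, see [IH 81, section I.9] and [HK 11, section 2.2]; we do it on neighbourhoods of
radius $\frac Cn$. Our contribution is lemma 3.1, which applies Hajek's device to the
likelihood as a process in the parameter, and the short route which results from it.

Besides Girsanov's theorem, L\'evy's characterization of Brownian motion, and the theorems of
Prohorov and Skorohod on weak convergence, we use two textbook facts.
\begin{itemize}
\item[(F1)] If $(\Phi_k)_k$ is a positive Harris recurrent chain with invariant probability
$\mu$, and $g$ is bounded and measurable, then $\frac1n\sum_{k<n}g(\Phi_k)\to\mu(g)$ almost
surely, for every initial law ([MT 93, theorem 17.0.1]).
\item[(F2)] If $W$ is a standard Brownian motion and $s,c>0$, then $\sup_{t\ge0}(sW_t-ct)$ is
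exponentially distributed with parameter $2c/s^2$.
\end{itemize}

The results are stated in section 1. Section 2 contains the law of large numbers, section 3 the
Brownian representation and the pathwise bound, and section 4 the convergence of likelihood
ratios. The theorems of section 1 are deduced in section 5.

\section*{1~ The statistical results}

Throughout, we work under the two assumptions of [HK 10]:
\begin{itemize}
\item[(H1)] under every $\vth\in\Theta$, the grid chain $(\xi_{kT})_{k\in\bbn_0}$ is positive
Harris recurrent;
\item[(H2)] $0<\inf|\si|\le\sup|\si|<\infty$.
\end{itemize}
Write $\mu^{(\vth)}$ for the invariant probability in (H1), and $(P^{(\vth)}_{s,t})_{s<t}$ for
the transition probabilities of $\xi$. For $\zeta\in\overline\Theta=[0,T-a]$, let $Q^\zeta$ be
the law of $\xi$ under $\zeta$ on $C([0,\infty))$. This space carries the canonical process
$\eta$ and its filtration $(\calg_t)$, and $B^\zeta$ denotes the Brownian motion which drives
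$\eta$ under $Q^\zeta$. By (H2) there are constants $\uh$, $\oh$ such that
$$
h_s:=\frac{\la^*(s)}{\si(\eta_s)}\qquad\mbox{satisfies}\qquad 0<\uh\le|h_s|\le\oh<\infty\;.
$$
For $\zeta\in\Theta$ and $u$ in the interval
$I_{n,\zeta}:=\{u:\zeta+\frac un\in\overline\Theta\}$ put
$$
\chi^u_{n,\zeta}(s):=\big[\,1_{(\zeta+\frac un,\,\zeta+\frac un+a)}
-1_{(\zeta,\,\zeta+a)}\,\big](i_T(s))\;.
$$
By Girsanov's theorem, the density of $Q^{\zeta+u/n}$ with respect to $Q^\zeta$ on $\calg_{nT}$
is $Z_{n,\zeta}(u)=\exp\{M_{n,\zeta}(u)-\frac12V_{n,\zeta}(u)\}$, where
$$
M_{n,\zeta}(u):=\int_0^{nT}\chi^u_{n,\zeta}(s)\,h_s\,dB^\zeta_s\;,\qquad
V_{n,\zeta}(u):=\int_0^{nT}|\chi^u_{n,\zeta}(s)|\,h_s^2\,ds\;.
$$
We use the version which is continuous in $u$, given by (\ref{increments}) below. The chain
rule for densities then holds almost surely for all $u$ simultaneously:
\begin{equation}\label{chain}
Z_{n,\vth}(w+u)\,/\,Z_{n,\vth}(w)\;=\;Z_{n,\vth+w/n}(u)\;.
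\end{equation}

Fix $\vth\in\Theta$. Let $\wt W$ be a two-sided standard Brownian motion under a probability
$\wt P_0$, and define
\begin{gather*}
J=J_\vth:=\sum_{r\in\{\vth,\,\vth+a\}}\la^*(r)^2\,\big(\mu^{(\vth)}P^{(\vth)}_{0,r}\big)
\Big(\frac1{\si^2}\Big)\;,\\
\wt Z(u):=\exp\Big\{\wt W(Ju)-\frac12J|u|\Big\}\;,\qquad d\wt P_u:=\wt Z(u)\,d\wt P_0\;,
\qquad u\in\bbr\;.
\end{gather*}
Expectations under $Q^\zeta$ and $\wt P_0$ are written $E_\zeta$ and $\wt E$.

{\bf 1.1 Theorem: } a) For every $K<\infty$, $Z_{n,\vth}$ under $Q^\vth$ converges weakly in
$C([-K,K])$ to $\wt Z$ under $\wt P_0$. In particular, finite dimensional distributions
converge.

b) The local experiments $\{Q^{\vth+u/n}|\calg_{nT}:\vth+\frac un\in\Theta\}$ converge weakly
to $\{\wt P_u:u\in\bbr\}$ (see [S 85, p.\ 302 ff.]). That is, for all
$w,u_1,\ldots,u_d\in\bbr$, the law of $(Z_{n,\vth}(u_j)/Z_{n,\vth}(w))_{j\le d}$ under
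$Q^{\vth+w/n}$ tends to the law of $(\wt Z(u_j)/\wt Z(w))_{j\le d}$ under $\wt P_w$.

The second theorem controls large values of the local parameter.

{\bf 1.2 Theorem: } There are constants $b_2>0$ and $b_1(p)$, $p\in\bbn_0$, independent of $n$
and $\vth$, such that $Z=Z_{n,\vth}$ and $I=I_{n,\vth}$ satisfy, for all $K>0$,
\begin{align*}
\mbox{a)}\qquad & Q^\vth\Big(\sup_{u\in I,\,|u|>K}|u|^pZ(u)\ge1\Big)
\;\le\;b_1(p)\,e^{-b_2K}\;,\\
\mbox{b)}\qquad & E_\vth\bigg(\int_{I\cap\{|u|>K\}}|u|^p\,\frac{Z(u)}{\int_IZ(v)\,dv}\,du\bigg)
\;\le\;b_1(p)\,e^{-b_2K}\;.
\end{align*}
The same bounds hold under $\wt P_0$ for $Z=\wt Z$ and $I=\bbr$.

The maximum likelihood estimator $\wh\vth_{nT}$ is the smallest maximizer of the likelihood on
$\overline\Theta$. The Bayes estimator $\vth^*_{nT}$ is the posterior mean for the uniform
prior on $\Theta$. Thus for every $\zeta\in\Theta$, almost surely,
\begin{equation}\label{errors}
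n(\wh\vth_{nT}-\zeta)=\min\mathop{\rm argmax}_{u\in I_{n,\zeta}}Z_{n,\zeta}(u)\;,\qquad
n(\vth^*_{nT}-\zeta)=\frac{\int_{I_{n,\zeta}}u\,Z_{n,\zeta}(u)\,du}
{\int_{I_{n,\zeta}}Z_{n,\zeta}(u)\,du}\;.
\end{equation}
Their counterparts in the limit experiment are $\wh u:=\mathop{\rm argmax}\wt Z$ and
$u^*:=\int_\bbr u\wt Z(u)\,du\big/\int_\bbr\wt Z(u)\,du$.

{\bf 1.3 Theorem: } a) Almost surely, $\wt Z$ has a unique maximizer and $u^*$ is well defined.
The laws of $\wh u-w$ and of $u^*-w$ under $\wt P_w$ do not depend on $w\in\bbr$.

b) For every continuous function $\ell$ of polynomial growth and every $0\le C<\infty$,
$$
\lim_{\nto}\;\sup_{|w|\le C}\;\Big|\,E_{\vth+\frac wn}\,
\ell\Big(n\big(\vth^*_{nT}-\vth-\tfrac wn\big)\Big)-\wt E\,\ell(u^*)\Big|\;=\;0\;,
$$
and the same holds with $\wh\vth_{nT}$, $\wh u$ in place of $\vth^*_{nT}$, $u^*$. In
particular, under $Q^\vth$ both rescaled errors converge in law, with all moments and all
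absolute moments.

{\bf 1.4 Theorem: } With the infimum taken over all $\calg_{nT}$-measurable estimators,
$$
\lim_{C\uparrow\infty}\;\liminf_{\nto}\;\inf_{\wt\vth_{nT}}\;\sup_{|w|\le C}\;
E_{\vth+\frac wn}\Big(\big[n\big(\wt\vth_{nT}-\vth-\tfrac wn\big)\big]^2\Big)
\;\ge\;\wt E\big([u^*]^2\big)\;,
$$
and the Bayes sequence $(\vth^*_{nT})_n$ attains this bound.

{\bf 1.5 Remark: } Theorems 1.1 and 1.2 above contain theorems 1.1 and 1.4 of [HK 10]. Theorem
1.3 contains theorems 1.5 and 1.7 of [HK 10] (in 1.5 b) there, moments of odd order are to be
read with absolute values on both sides). Theorem 1.4 is theorem 1.8 of [HK 10].

\section*{2~ A law of large numbers}

Put $X_k:=(\eta_{kT+s})_{0\le s\le T}$ for $k\in\bbn_0$. Let $m_x$ be the law on $C([0,T])$ of
the solution of (\ref{sde}) under $\vth$ started at $x$, and let
$m:=\int\mu^{(\vth)}(dx)\,m_x$. The marginal of $m$ at time $r$ is
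$\mu^{(\vth)}P^{(\vth)}_{0,r}$.

{\bf 2.1 Lemma: } Let $F_n$ be uniformly bounded measurable functions on $C([0,T])$ which
converge pointwise to $F$. Then
$$
\frac1n\sum_{k=0}^{n-1}F_n(X_k)\;\longrightarrow\;m(F)\qquad\mbox{in }L^1(Q^\vth)\;.
$$

{\bf Proof: } 1) Suppose that $F_n=F$ for all $n$, and put $g(x):=m_x(F)$. The Markov property
and periodicity give $E_\vth(F(X_k)\mid\calg_{kT})=g(\eta_{kT})$. So the variables
$F(X_k)-g(\eta_{kT})$ are bounded martingale differences, and their average over $k<n$ is
$O(n^{-1/2})$ in $L^2$. By (F1), the average of the $g(\eta_{kT})$ converges boundedly to
$\mu^{(\vth)}(g)=m(F)$.

2) In general put $G_j:=\sup_{n\ge j}|F_n-F|$. Step 1), applied to $G_j$, gives
$$
\limsup_{\nto}\;E_\vth\Big(\frac1n\sum_{k=0}^{n-1}|F_n-F|(X_k)\Big)\;\le\;m(G_j)\;,
$$
and $m(G_j)\to0$ as $j\to\infty$ by dominated convergence.\halmos

\section*{3~ A pathwise bound for likelihood ratios}

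In this section $n\ge1$ and $\zeta\in\Theta$ are arbitrary and are dropped from the notation.
We work under $Q^\zeta$, and put
$$
c:=\frac{a\,\uh^2}{2T}\;,\qquad c':=c+\oh^2\;,\qquad \gamma:=\frac{c}{4\oh^2}<1\;.
$$
The process $u\mapsto M(u)$ need not be a martingale, since the noise in one period affects the
integrand in all later periods. The following representation takes the place of a martingale
property.

{\bf 3.1 Lemma: } a) On an extension of the probability space we have
$$
M(u)\;=\;\frac{\oh}{2}\,\big(\beta_1(u)+\beta_2(u)+\beta_3(u)+\beta_4(u)\big)\;,\qquad u\in I\;,
$$
where each $\beta_j$ is a two-sided standard Brownian motion restricted to $I$. (The $\beta_j$
need not be independent.)

b) For $u,v\in I$ we have $V(0)=0$, $\;|V(u)-V(v)|\le2\oh^2|u-v|$, and $V(u)\ge4c\,|u|$.

{\bf Proof: } 1) For a path $f$ and $r\in\{\zeta,\zeta+a\}$, define
$$
(\Delta_rf)(u):=\sum_{k=0}^{n-1}\Big[f\big(kT+r+\tfrac un\big)-f(kT+r)\Big]\;,\qquad u\in I\;.
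$$
Since $r+\frac un\in[0,T]$, the $k$-th term involves only increments of $f$ within
$[kT,(k+1)T]$. If $f$ is a standard Brownian motion, the $n$ terms are therefore independent
two-sided Brownian motions in $u$, each with variance $|u|/n$. In this case $\Delta_rf$ is a
two-sided standard Brownian motion on $I$.

2) With $N_t:=\int_0^th_s\,dB_s$, the definition of $M$ reads
\begin{equation}\label{increments}
M\;=\;\Delta_{\zeta+a}N-\Delta_\zeta N\;.
\end{equation}
Adjoin an independent Brownian motion $B'$ and put
$$
W^\pm_t:=\frac1{\oh}\,\Big(\int_0^th_s\,dB_s\;\pm\int_0^t\sqrt{\oh^2-h_s^2}\;dB'_s\Big)\;.
$$
Both $W^+$ and $W^-$ are continuous martingales with angle bracket $t$, hence standard Brownian
motions, and $N=\frac{\oh}{2}(W^++W^-)$. So a) holds with the four processes
$\Delta_{\zeta+a}W^\pm$ and $-\Delta_\zeta W^\pm$.

3) If an interval of length $a$ is shifted by $\delta$, the symmetric difference of the two
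intervals has measure $2(|\delta|\wedge a)$. Hence
$\int_0^{nT}|\chi^u-\chi^v|\,ds=2(|u-v|\wedge na)$. Since $|u-v|\le nT$, this quantity lies
between $\frac{2a}T|u-v|$ and $2|u-v|$. As $\chi^0=0$, part b) follows.\halmos

{\bf 3.2 Lemma: } The variable $R:=\sup_{u\in I}\big(|M(u)|-c|u|\big)\ge0$ satisfies
\begin{equation}\label{envelope}
E\,e^{\gamma R}\le32\qquad\mbox{and}\qquad
e^{-R-c'|u|}\;\le\;Z(u)\;\le\;e^{R-c|u|}\quad\mbox{for all }u\in I\;.
\end{equation}
There are constants $\vep>0$ and $A<\infty$, depending only on $a,T,\uh,\oh$, such that the
posterior density $q:=Z/\int_IZ(v)\,dv$ satisfies
\begin{equation}\label{posterior}
E\int_Ie^{\vep|u|}\,q(u)\,du\;\le\;A\;.
\end{equation}
Both assertions also hold under $\wt P_0$, with $I=\bbr$, $M(u)=\wt W(Ju)$ and $Z=\wt Z$.

{\bf Proof: } 1) By lemma 3.1 we have $|M|\le2\oh\max_j|\beta_j|$. Distinguish the four
processes $\beta_j$, two signs, and two half-lines. Then (F2) shows that $R$ is bounded by a
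maximum of 16 variables, each stochastically dominated by the exponential law with parameter
$2\gamma$. Hence $E\,e^{\gamma R}\le16\cdot2$. The bounds on $Z=e^{M-V/2}$ follow from
$|M(u)|\le R+c|u|$ and $4c|u|\le V(u)\le2\oh^2|u|$. In the limit experiment, $M$ is $\sqrt J$
times a two-sided standard Brownian motion, $V(u)=J|u|$, and
$4c\le2\uh^2\le J\le2\oh^2$. So the same argument applies.

2) The interval $I$ has a subinterval of length $T-a$ which contains $0$. Integrating the lower
bound in (\ref{envelope}) over this subinterval, we obtain $q(u)\le D\,e^{2R-c|u|}$ with
$D:=e^{c'(T-a)}/(T-a)$. Put $\vep:=\gamma c/4$. Jensen's inequality gives
$$
\int_Ie^{\vep|u|}q(u)\,du\;\le\;\Big(\int_Ie^{c|u|/2}q(u)\,du\Big)^{\gamma/2}
\;\le\;(4D/c)^{\gamma/2}\,e^{\gamma R}\;,
$$
and we take expectations.\halmos

\section*{4~ Convergence of likelihood ratios}

We allow the reference point to move with $n$. This costs one application of the
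Cauchy--Schwarz inequality, and it covers the contiguous alternatives in theorems 1.3 and 1.4.
Write
$$
\kappa(u,v):=\tfrac12\big(|u|+|v|-|u-v|\big)
$$
for the covariance of $\wt W$. It equals $|u|\wedge|v|$ if $uv>0$, and $0$ otherwise.

{\bf 4.1 Proposition: } Let $\vth_n=\vth+\frac{w_n}n$ for a bounded sequence $(w_n)_n$. Then
for every $K<\infty$, $Z_{n,\vth_n}$ under $Q^{\vth_n}$ converges weakly in $C([-K,K])$ to
$\wt Z$ under $\wt P_0$.

{\bf Proof: } We abbreviate the index $(n,\vth_n)$ to $n$, and take $n$ so large that
$\vth_n\in\Theta$, $[-K,K]\subset I_n$ and $2K<na$.

1) For $|u|,|v|\le K$, the angle bracket of the stochastic integrals $M_n(u)$ and $M_n(v)$ is
\begin{gather*}
\Gamma_n(u,v):=\int_0^{nT}\chi_n^u(s)\chi_n^v(s)\,h_s^2\,ds=\frac1n\sum_{k=0}^{n-1}F_n(X_k)\;,\\
\mbox{where}\qquad
F_n(\alpha):=n\int_0^T\chi_n^u(s)\chi_n^v(s)\,\frac{\la^*(s)^2}{\si^2(\alpha(s))}\,ds\;,
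\qquad\alpha\in C([0,T])\;.
\end{gather*}
Almost everywhere on $[0,T]$, the product $\chi_n^u\chi_n^v$ is the indicator of two disjoint
intervals of length $\kappa(u,v)/n$, one adjacent to $\vth_n$ and one adjacent to $\vth_n+a$.
So the $F_n$ are uniformly bounded, and by continuity of $\alpha$, $\si$ and $\la^*$,
$$
F_n(\alpha)\;\longrightarrow\;\kappa(u,v)\sum_{r\in\{\vth,\,\vth+a\}}
\frac{\la^*(r)^2}{\si^2(\alpha(r))}\qquad\mbox{for every }\alpha\in C([0,T])\;.
$$
Lemma 2.1 gives $\Gamma_n(u,v)\to J\kappa(u,v)$ in $Q^\vth$-probability.

2) Write $Z^2=e^{2M-2V}e^V$, where the first factor has mean one. Lemma 3.1 b) then shows that
$E_\vth\big(Z_{n,\vth}(w_n)^2\big)\le e^{2\oh^2|w_n|}$. By the Cauchy--Schwarz inequality,
$$
Q^{\vth_n}(H)\;\le\;e^{\oh^2|w_n|}\;Q^\vth(H)^{1/2}\qquad\mbox{for all }H\in\calg_{nT}\;.
$$
Thus $\Gamma_n(u,v)\to J\kappa(u,v)$ also in $Q^{\vth_n}$-probability. In particular,
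$V_n(u)=\Gamma_n(u,u)\to J|u|$.

3) Fix points $u_1,\ldots,u_d\in[-K,K]$ and real numbers $x_1,\ldots,x_d$. Under $Q^{\vth_n}$,
the sum $Y_n:=\sum_jx_jM_n(u_j)$ is the terminal value of a continuous martingale. Its angle
bracket $U_n=\sum_{j,l}x_jx_l\Gamma_n(u_j,u_l)$ is bounded by a constant, and tends in
probability to $U:=J\sum_{j,l}x_jx_l\kappa(u_j,u_l)$. The associated complex exponential
martingale is bounded, so $E_{\vth_n}e^{iY_n+U_n/2}=1$. Consequently
$$
\big|\,e^{U/2}\,E_{\vth_n}e^{iY_n}-1\,\big|\;\le\;E_{\vth_n}\big|e^{U/2}-e^{U_n/2}\big|
\;\longrightarrow\;0\;.
$$
Together with step 2), this proves that the finite dimensional distributions of
$M_n-\frac12V_n$ converge to those of $\log\wt Z$.

4) By lemma 3.1, $M_n$ is a sum of four processes whose individual laws on $C([-K,K])$ do not
depend on $n$, and $V_n$ takes its values in a fixed compact set of Lipschitz functions. A
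finite sum of compact sets is compact, so $M_n-\frac12V_n$ is tight in $C([-K,K])$. It
therefore converges weakly to $\log\wt Z$, and we take exponentials.\halmos

\section*{5~ Proofs of the theorems of section 1}

{\bf 5.1 Proof of theorem 1.1: } Part a) is proposition 4.1 with $w_n=0$. For b), fix $w$. By
Girsanov's theorem, $G(u):=\wt W(Ju)-J\kappa(u,w)$ has under $\wt P_w$ the law which
$\wt W(J\,\cdot)$ has under $\wt P_0$. Since
$\log\wt Z(w+u)-\log\wt Z(w)=G(w+u)-G(w)-\frac12J|u|$, stationarity of Brownian increments
yields
\begin{equation}\label{shift}
\mathcal L\big(\,\wt Z(w+\cdot)/\wt Z(w)\mid\wt P_w\big)\;=\;
\mathcal L\big(\,\wt Z\mid\wt P_0\big)\;.
\end{equation}
Now b) follows from (\ref{chain}), (\ref{shift}) and proposition 4.1 with $w_n=w$.\halmos

{\bf 5.2 Proof of theorem 1.2: } By (\ref{envelope}), the supremum in a) is at most
$C_p\,e^{R-cK/2}$, where $C_p:=\sup_{x>0}x^pe^{-cx/2}$. By Markov's inequality, it is $\ge1$
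with probability at most $32\,C_p^\gamma\,e^{-\gamma cK/2}$. For $|u|>K$ we have
$|u|^p\le C_p'\,e^{-\vep K/2}e^{\vep|u|}$, where $C_p':=\sup_{x>0}x^pe^{-\vep x/2}$. So by
(\ref{posterior}), the expectation in b) is at most $A\,C_p'\,e^{-\vep K/2}$. We may take
$b_2=\vep/2$. Lemma 3.2 covers the limit experiment as well.\halmos

{\bf 5.3 Proof of theorem 1.3: } 1) By (\ref{envelope}), $u^*$ is well defined and $\wt Z$
attains its maximum. For fixed $x$, the suprema of $\log\wt Z(u)-\log\wt Z(x)$ over $u\le x$
and over $u\ge x$ are independent. By (F2), the one taken over a half-line pointing away from
$0$ is exponentially distributed. Hence the two suprema differ almost surely. Two distinct
maximizers would make them equal for some rational $x$, so the maximizer is unique.
Equivariance of $\wh u$ and $u^*$ follows from (\ref{shift}). This proves a).

2) Let $|w_n|\le C$ and $\vth_n=\vth+\frac{w_n}n$. Write $\wh u_n$ and $u_n^*$ for the two
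errors (\ref{errors}) with $\zeta=\vth_n$, and $Z_n$, $I_n$, $R_n$ for the objects of lemma 3.2
under $Q^{\vth_n}$. Since $Z_n(\wh u_n)\ge Z_n(0)=1$, the bound (\ref{envelope}) gives
$|\wh u_n|\le R_n/c$. Using (\ref{posterior}) and Jensen's inequality for $u_n^*$, we arrive at
\begin{equation}\label{moments}
E_{\vth_n}e^{\vep|\wh u_n|}\le32\;,\qquad E_{\vth_n}e^{\vep|u_n^*|}\le A\;.
\end{equation}

3) Extend $Z_n$ to a continuous function on $\bbr$ which is constant on either side of $I_n$.
By proposition 4.1, $Z_n$ converges in law to $\wt Z$ for the topology of locally uniform
convergence, and $(R_n)_n$ is tight by (\ref{envelope}). So every subsequence has a further
subsequence along which the pair $(Z_n,R_n)$ converges in law. By Skorohod's representation
theorem we may assume that it converges almost surely. Along this subsequence,
$\rho:=\sup_nR_n$ is finite, the intervals $I_n$ eventually contain any given compact set, and
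$$
Z_n\to\wt Z\;\mbox{ locally uniformly}\;,\qquad Z_n(u)\le e^{\rho-c|u|}\;\mbox{ on }I_n\;.
$$
Dominated convergence gives $u_n^*\to u^*$. The points $\wh u_n$ stay in $[-\rho/c,\rho/c]$,
and each of their cluster points maximizes $\wt Z$. Hence $\wh u_n\to\wh u$ by step 1).

4) Thus $u_n^*\to u^*$ and $\wh u_n\to\wh u$ in law along the whole sequence. By
(\ref{moments}), $\ell(u_n^*)$ and $\ell(\wh u_n)$ are uniformly integrable, so their
expectations converge to $\wt E\,\ell(u^*)$ and $\wt E\,\ell(\wh u)$. The sequence $(w_n)_n$ in
$[-C,C]$ was arbitrary, and this is the uniformity asserted in b).\halmos

{\bf 5.4 Proof of theorem 1.4: } 1) For a positive continuous function $z$ on $[x,y]$ put
$\phi_{x,y}(z):=\int_x^yu\,z(u)\,du\big/\int_x^yz(u)\,du$. This is a continuous functional of
$z$ with values in $[x,y]$. Fix $C>0$ and take $n$ so large that $\vth\pm\frac Cn\in\Theta$.
For any estimator, the variable $\tau:=n(\wt\vth_{nT}-\vth)$ satisfies
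$$
\sup_{|w|\le C}E_{\vth+\frac wn}\big([\tau-w]^2\big)\;\ge\;
E_\vth\Big(\frac1{2C}\int_{-C}^C[\tau-w]^2\,Z_{n,\vth}(w)\,dw\Big)\;.
$$
The inner integral is smallest for $\tau=\phi_{-C,C}(Z_{n,\vth})$. For this choice,
(\ref{chain}) gives $\tau-w=\phi_{-C-w,\,C-w}(Z_{n,\vth+w/n})$. Therefore the maximal risk of
every estimator is at least
$$
\frac1{2C}\int_{-C}^CE_{\vth+\frac wn}\Big(\big[\phi_{-C-w,\,C-w}(Z_{n,\vth+w/n})\big]^2\Big)
\,dw\;.
$$

2) The squares in this expression are bounded by $4C^2$. Apply proposition 4.1 for each fixed
$w$, use bounded convergence, and substitute $w=Cs$. As $\nto$, the expression tends to
$$
\frac12\int_{-1}^1\wt E\Big(\big[\phi_{-C(1+s),\,C(1-s)}(\wt Z)\big]^2\Big)\,ds\;.
$$
For $|s|<1$ we have $\phi_{-C(1+s),\,C(1-s)}(\wt Z)\to u^*$ almost surely as $C\to\infty$.
Fatou's lemma now gives the lower bound $\wt E([u^*]^2)$; the limit in $C$ in the theorem
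exists by monotonicity. The Bayes sequence attains the bound by theorem 1.3 b) with
$\ell(x)=x^2$.\halmos

\vskip0.8cm
{\Large\bf References}

[H 85]\quad Hajek, B.: Mean stochastic comparison of diffusions.
Z.\ Wahrscheinlichkeitstheor.\ Verw.\ Geb.\ {\bf 68}, 315--329 (1985).

[HK 10]\quad H\"opfner, R., Kutoyants, Yu.: Estimating discontinuous periodic signals in a time
inhomogeneous diffusion. Stat.\ Inference Stoch.\ Process.\ {\bf 13}, 193--230 (2010).
arXiv:0903.5061.

[HK 10b]\quad H\"opfner, R., Kutoyants, Yu.: Estimating a periodicity parameter in the drift of
a time inhomogeneous diffusion. arXiv:1010.5105 (2010).

[HK 11]\quad H\"opfner, R., Kutoyants, Yu.: On frequency estimation of periodic ergodic
diffusion process. arXiv:1108.5314 (2011).

[IH 81]\quad Ibragimov, I., Has'minskii, R.: Statistical estimation: asymptotic theory.
Springer 1981.

[M 40]\quad Maker, P.: The ergodic theorem for a sequence of functions.
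Duke Math.\ J.\ {\bf 6}, 27--30 (1940).

[MT 93]\quad Meyn, S., Tweedie, R.: Markov chains and stochastic stability. Springer 1993.

[S 85]\quad Strasser, H.: Mathematical theory of statistics. de Gruyter 1985.

\end{document}
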